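\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\zet{\mathbb Z}
\def\en{\mathbb N}
\def\ep{\varepsilon}
\def\ff{\varphi}
\def\V{\mathcal V}
\def\half{\lfloor n/2\rfloor}
\def\adj{\operatorname{adj}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\loc{\operatorname{loc}}
\def\av{\operatorname{av}}

\title{On regularity of the inverse below the exponent $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\rn$, $n\ge3$, and let $f\in W^{1,p}(\Omega,\rn)$ be a
homeomorphism. The inverse is known to be locally $BV$ if $p\ge n-1$, and this
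fails for smaller $p$. We prove that for $p>\half$, and for $BV$ homeomorphisms
in $\er^3$, the inverse still has a logarithmic modulus of continuity in $L^1$,
provided that $f$ satisfies the Lusin condition and $J_f\in L^q$ for some
$q>1$. Nothing is assumed about the adjugate. The estimate is optimal up to the
power of the logarithm: we construct a volume preserving homeomorphism which
lies in $W^{1,p}$ for all $p<n-1$ and whose inverse has only logarithmic
regularity, so that it lies in no fractional Sobolev space. For $p<\half$ there
is no uniform modulus.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of an open set $\Omega\subset\rn$ into $\rn$. We ask
how much regularity $f^{-1}$ inherits from a bound on $Df$ when this bound is
too weak to make $f^{-1}$ weakly differentiable. The question comes from
elasticity, where the energy controls the deformation, while the inverse is
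needed to describe the deformed body (see e.g.\ \cite{Ball}, \cite{CDH}).

After the planar results of \cite{HK} and \cite{HKO}, Cs\"ornyei, Hencl and
Mal\'y \cite{CHM} proved that
\begin{equation}\label{chm}
f\in W^{1,n-1}_{\loc}(\Omega,\rn)\ \Rightarrow\
f^{-1}\in BV_{\loc}(f(\Omega),\rn).
\end{equation}
For $n\ge3$ the exponent cannot be lowered, and integrability of $\adj Df$ is
not a substitute for it \cite{H}. In $\er^3$, Hencl, Kauranen and Luisto
\cite{HKL} characterized the $BV$ homeomorphisms with $BV$ inverse by the
distributional adjugate and the Lebesgue area, and Hencl, Kauranen and Mal\'y
\cite{HKM} identified this adjugate with the derivative of the inverse. These
positive results all rest on a bound for the area of the images of hyperplanes.
We are concerned with what remains when there is no such bound.

We measure the regularity of the inverse by
$$
\omega_f(h)=\int_{f(\Omega)\cap(f(\Omega)-h)}|f^{-1}(y+h)-f^{-1}(y)|\,dy,
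\qquad h\in\rn .
$$
If $f(\Omega)$ is a cube, then $f^{-1}\in BV$ means that
$\omega_f(h)=O(|h|)$, and $f^{-1}\in W^{s,1}$ with $0<s<1$ implies
$\omega_f(h)=O(|h|^s)$. In our positive results $\Omega$ is a bounded Lipschitz
domain and
\begin{equation}\label{X}
X=\begin{cases}
BV(\Omega,\er^3)&\text{if }n=3\quad(\text{we then put }p=1),\\
W^{1,p}(\Omega,\rn),\ \half<p<\infty,&\text{if }n\ge4.
\end{cases}
\end{equation}
Recall that $f$ satisfies the Lusin condition $(N)$ if it maps null sets to
null sets.

\begin{thm}\label{t:log}
Let $X$ be as in \eqref{X} and $q>1$. Let $f\in X$ be a homeomorphism
satisfying $(N)$ and $\|f\|_X+\|J_f\|_{L^q(\Omega)}\le L$. Then
\begin{equation}\label{log}
\omega_f(h)\le K\Bigl(\log\frac1{|h|}\Bigr)^{-\gamma},\qquad 0<|h|<\tfrac12,
\end{equation}
where $\gamma=\gamma(n,p,q)>0$ and $K=K(n,p,q,\Omega,L)$.
\end{thm}

The theorem applies in particular to incompressible deformations. For these one
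might expect much more, namely a fractional derivative of $f^{-1}$ whose order
tends to $1$ as $p\nearrow n-1$. This is false. The regularity drops from a full
derivative to a logarithm as soon as $p<n-1$.

\begin{thm}\label{t:ex}
Let $n\ge3$ and $Q_0=[-1,1]^n$.
\par{\rm(a)} Let $1\le p<n-1$ and $m\in\en$. There are a volume preserving
bi-Lipschitz homeomorphism $f$ of $Q_0$, equal to the identity on
$\partial Q_0$, and a vector $h$ such that
$$
\|Df\|_{L^p(Q_0)}\le K(n,p)\,m^9,\qquad |h|\le2^{-m},\qquad
\omega_f(h)\ge\tfrac18 .
$$
\par{\rm(b)} There is a volume preserving homeomorphism $f$ of $Q_0$, equal to
the identity on $\partial Q_0$, such that $f\in W^{1,p}$ for all $p<n-1$ and
$$
\limsup_{h\to0}\ \omega_f(h)\Bigl(\log\frac1{|h|}\Bigr)^{10(n+1)}>0 .
$$
In particular, $f^{-1}\notin W^{s,1}$ for every $s>0$.
\end{thm}

The lower bound on $p$ in \eqref{X} cannot be decreased either.

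\begin{thm}\label{t:low}
Let $n\ge4$, $1\le p<\half$ and $\Omega=(0,1)^{n-1}\times(0,5)$. There are
bi-Lipschitz mappings $f_j\colon\Omega\to\rn$ and vectors $h_j\to0$ such that
$$
\sup_j\bigl(\|f_j\|_{W^{1,p}}+\|J_{f_j}\|_{L^\infty}\bigr)<\infty
\qquad\text{and}\qquad\inf_j\omega_{f_j}(h_j)>0 .
$$
\end{thm}

Thus, for $W^{1,p}$ homeomorphisms with $(N)$ and bounded Jacobian, the best
uniform modulus of the inverse is (locally) linear if $p\ge n-1$, it is
logarithmic if $\half<p<n-1$ or $(n,p)=(3,1)$, and there is none if $p<\half$.
We do not find the best power of the logarithm, and we do not treat $p=\half$
for $n\ge4$.

Theorem \ref{t:log} follows from a pointwise estimate which needs neither $(N)$
nor higher integrability of the Jacobian.

\begin{thm}\label{t:lusin}
Let $X$ be as in \eqref{X} and let $f\in X$ be a homeomorphism with
$\|f\|_X\le L$. For every $\lambda\ge\lambda_0(n,p,\Omega,L)$ there is a
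measurable set $E\subset\Omega$ such that
$\bigl|\{|J_f|\ge1/\lambda\}\setminus E\bigr|\le1/\lambda$ and
\begin{equation}\label{lusin}
|x-x'|\le\exp(\lambda^C)\,|f(x)-f(x')|,\qquad x,x'\in E,
\end{equation}
where $C=C(n,p)$.
\end{thm}

Estimates of this form are known for flows of Sobolev vector fields, see Crippa
and De Lellis \cite{CD}. One may also compare \eqref{lusin} with the theorem of
Jones \cite{J}, which decomposes a Lipschitz mapping, up to a set with small
image, into boundedly many bi-Lipschitz pieces. Here there is only one piece.

The uniformity of \eqref{lusin} has the following consequence.

\begin{thm}\label{t:limit}
Let $X$ be as in \eqref{X}. Let $f_j$ be homeomorphisms of $\Omega$ onto a
bounded domain $\Omega'$ which satisfy $(N)$, are bounded in $X$ and converge
to $f$ in $L^1$. Assume that $\sup_j\int_\Omega\Psi(|J_{f_j}|)<\infty$, where
$\Psi\colon[0,\infty)\to[0,\infty]$ is continuous, $\Psi(0)=\infty$ and
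$\Psi(s)/s\to\infty$ as $s\to\infty$. Then $f$ is injective outside a null set,
$f_j^{-1}\to f^{-1}$ in $L^1(\Omega')$ and $|J_{f_j}|\rightharpoonup|J_f|$ in
$L^1(\Omega)$.
\end{thm}

For weak limits in $W^{1,p}$, injectivity almost everywhere is due to Bouchala,
Hencl and Zhu \cite{BHZ}, and the convergence of Jacobians for $p>\half$ to
Campbell, Dole\v zalov\'a and Hencl \cite{CDH}. The new case of Theorem
\ref{t:limit} is that of $BV$ in $\er^3$, where the gradients may concentrate.
The sign of the limiting Jacobian in that case was determined by Petr \cite{P}.

The main theorems are proved in Section \ref{s:proofs}, after preliminaries in
Section \ref{s:pre} and the following preparation. In Section \ref{s:flat} we
show that near most points $f$ is almost affine on a fine $\half$-dimensional
skeleton, at all but a controlled number of scales. This is quantitative
differentiation in the spirit of Dorronsoro \cite{Do} and Jones \cite{J}; the
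fact that oscillation on lines at many scales costs much variation is also the
key point of \cite{P}. In Section \ref{s:sep} we show that the images of two
such pieces cannot overlap. Here we use the linking number, which was brought
into the subject by Hencl and Mal\'y \cite{HM} and applied to injectivity in
\cite{BHZ}. Section \ref{s:slip} contains the construction for Theorem
\ref{t:ex}. Its self-similar scheme of cutting and rotating is of the kind used
by Bressan \cite{Br} and Depauw \cite{De}, and stretching a small set over a
large surface goes back to examples such as that of Conti and De Lellis
\cite{CDL}. What we add is that a slip along a hypersurface can be carried out
by a volume preserving Sobolev mapping if $p<n-1$, and that the costs of
successive slips can be made to add rather than multiply.

\section{Preliminaries}\label{s:pre}

We write $|\cdot|$ for the Euclidean norm, the operator norm and the Lebesgue
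measure, $\|\cdot\|$ for the maximum norm of a vector, and
$Q(x,r)=\{y\colon\|y-x\|\le r\}$. The mean value of $g$ over $E$ is $\av_Eg$.
The letter $K$ denotes constants which may change from line to line.

\subsection{Maximal function}
For a finite measure $\mu\ge0$ on $\er^d$ we put
$M\mu(x)=\sup_r\mu(Q(x,r))/|Q(x,r)|$. We will repeatedly use the estimate
$|\{M\mu>\lambda\}|\le K\mu(\er^d)/\lambda$.

\subsection{Skeleta and slicing}
Let $k=\half$, $Q=Q(x,r)\subset\rn$, $0<\eta<1$ and $v\in[0,\eta r)^n$. By
$S_v$ we denote the union of the $k$-dimensional faces of the cubical grid with
vertices $v+\eta r\zet^n$. The set $S_v\cap Q$ is a finite union of
$k$-dimensional cubes $\sigma$ with edge $2r$, which we call \emph{slices}. For
$g\ge0$ the Fubini theorem gives
\begin{equation}\label{fubini}
\av_v\sum_\sigma\av_\sigma g\le K\eta^{-n}\av_Qg .
\end{equation}
A continuous $W^{1,p}$ mapping belongs to $W^{1,p}$ on all slices for a.e.\ $v$.
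If $F\in BV(\rn,\rn)$, then its restriction to almost every line $\ell$ parallel
to a given axis is $BV$, and the variation measures $\nu_\ell$ of these
restrictions satisfy $\int\nu_\ell(\ell)\,d\ell\le|DF|(\rn)$, see
\cite[Theorem 3.103]{AFP}.

\subsection{Area formula}
A $BV$ mapping $f$ is approximately differentiable a.e., and $J_f$ is the
determinant of its approximate derivative. If $f$ is injective on a measurable
set $E$ and approximately differentiable at each point of $E$, then
\begin{equation}\label{area}
|f(E)|=\int_E|J_f|,
\end{equation}
see \cite[3.1.8, 3.2.5]{Fe}. For a $BV$ homeomorphism with $(N)$ it follows that
\eqref{area} holds for all measurable $E$.

\subsection{Linking}
Put $k=\half$ and $l=n-1-k$. Then $1\le l\le k$.

\begin{lemma}\label{l:link}
There are $c_0>0$ and continuous mappings $\alpha\colon\mathbb S^k\to B(0,1)$,
$\alpha'\colon\mathbb S^l\to B(0,1)$ with the following property. If two
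continuous mappings of the closed unit balls of $\er^{k+1}$ and $\er^{l+1}$
into $\rn$ differ from $\alpha$ and $\alpha'$, respectively, by at most $c_0$ on
the boundary spheres, then their images intersect.
\end{lemma}

\begin{proof}
Take two round spheres with linking number $1$ and let $3c_0$ be their distance.
The mapping $(u,u')\mapsto\alpha(u)-\alpha'(u')$ is not null-homotopic in
$\rn\setminus\{0\}$, and this persists under the allowed perturbations.
Extensions with disjoint images would give a null-homotopy.
\end{proof}

\subsection{Volume preserving mappings}
Let $\V$ be the group of volume preserving bi-Lipschitz homeomorphisms of
$Q_0=[-1,1]^n$ which fix $\partial Q_0$ pointwise, and let $\V_p$ be its
closure in the norm of $W^{1,p}$.

\begin{lemma}\label{l:closure}
Let $f_j\in\V$ and $f_j\to F$ in $W^{1,p}$.
\par{\rm(a)} If $S\in\V$, then $S\circ F\in\V_p$ and
$D(S\circ F)=(DS\circ F)\,DF$ a.e.
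\par{\rm(b)} If $G\colon Q_0\to Q_0$ is measurable and $G(F(x))=x$ a.e., then
$f_j^{-1}\to G$ in $L^1$.
\end{lemma}

\begin{proof}
The mappings $f_j$, and hence also $F$, push the Lebesgue measure forward to
itself. Approximating by continuous functions we see that
$T\circ f_j\to T\circ F$ in $L^1$ for each $T\in L^1(Q_0)$. With $T=DS$, which
is bounded, we get $D(S\circ f_j)\to(DS\circ F)\,DF$ in $L^p$, and (a) follows.
With $T=G$ we get $\int|f_j^{-1}-G|=\int|x-G(f_j(x))|\,dx\to0$.
\end{proof}

\section{From gradient to flatness}\label{s:flat}

\subsection{Affine approximation in the mean}
For $w\colon\er^d\to\er^N$ we put
$$
\beta_w(x,r)=\frac1r\min_{A\text{ affine}}\av_{Q(x,r)}|w-A| .
$$
If $A$ is affine and $\av_{Q(x,r)}|w-A|\le r$, the Poincar\'e inequality gives
\begin{equation}\label{slope}
|DA|\le K\bigl(1+M|Dw|(x)\bigr).
\end{equation}

\begin{lemma}\label{l:beta}
Let $w\in(L^1+L^\infty)(\er^d,\er^N)$ and let $Dw$ be a finite measure. For
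$\Lambda\ge2$ and $j\in\zet$ put
$$
E_j=\{x\colon M|Dw|(x)\le\Lambda,\ \beta_w(x,2^{-j})>1/\Lambda\}.
$$
Then $\sum_j|E_j|\le\Lambda^C|Dw|(\er^d)$ with $C=C(d,N)$.
\end{lemma}

\begin{proof}
In this proof the norms of derivatives are Euclidean. Let $w_s$ be the
convolution of $w$ with the heat kernel at time $s$ and let
$\Phi(P)=\sqrt{1+|P|^2}-1$. We have $0\le\Phi(P)\le|P|$ and
$D^2\Phi(P)\ge(1+|P|^2)^{-3/2}\operatorname{Id}$. Differentiating
$\int\Phi(Dw_s)$ in $s$ and integrating by parts, we obtain
\begin{equation}\label{heat}
\int_0^\infty\!\!\int_{\er^d}e\,dy\,ds\le|Dw|(\er^d),\qquad\text{where }
e=\frac{|D^2w_s|^2}{(1+|Dw_s|^2)^{3/2}} .
\end{equation}
Let $x\in E_j$, $r=2^{-j}$, $Q=Q(x,r)$, $0<\kappa<1$ and
$s\in I_j:=[(\kappa r)^2,2(\kappa r)^2]$. For $y\in Q$ the heat kernel at $y-z$
is at most $K(\kappa r)^{-d}\exp(-|x-z|^2/(Kr^2))$. Moreover,
$\int_Q|w(y)-w(y-z)|\,dy\le K\Lambda|z|(r+|z|)^d$ for all $z$. Hence
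$$
\sup_Q|Dw_s|\le K\Lambda\kappa^{-d},\qquad
\av_Q|w-w_s|\le K\Lambda\kappa r .
$$
Choose $\kappa=(2K\Lambda^2)^{-1}$. Then $\beta_{w_s}(x,r)\ge1/(2\Lambda)$, and
the second order Poincar\'e inequality yields
$\av_Q|D^2w_s|^2\ge1/(K\Lambda^2r^2)$. Therefore
$$
\int_{I_j}\av_{Q(x,r)}e\;ds\ge\Lambda^{-C}.
$$
We integrate this over $x\in E_j$ and sum over $j$. The intervals $I_j$ are
disjoint, so \eqref{heat} completes the proof.
\end{proof}

\subsection{Uniform approximation on skeleta}
From now until the end of Section \ref{s:sep}, $f$ is as in Theorem
\ref{t:lusin}. We fix a compactly supported extension $F$ of $f$ to $\rn$ whose
$BV$ or $W^{1,p}$ norm is at most $K$. Constants $K$ may depend on
$n,p,\Omega,L$, whereas exponents $C$ depend only on $n$ and $p$. We assume that
$\lambda$ is large in terms of $n,p,\Omega,L$, and we put
$$
\eta=\lambda^{-n-4},\qquad k=\half .
$$
A \emph{dyadic radius} at $x$ is a number $r=2^{-j}$, $j\in\en$, with
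$Q(x,r)\subset\Omega$.

\begin{lemma}\label{l:osc}
There are $\delta=\lambda^{-C}\le\eta/\lambda^2$ and a set $G_1\subset\Omega$
with $|\Omega\setminus G_1|\le K/\lambda$ such that each $x\in G_1$ has the
following properties. First, $M|DF|(x)\le\lambda$. Second, for all but
$\lambda^C$ dyadic radii $r$, at least two thirds of all $v\in[0,\eta r)^n$
satisfy
\begin{equation}\label{osc}
|f(y)-f(y')|\le\eta r/3
\end{equation}
whenever $y,y'$ lie in one slice of $S_v\cap Q(x,r)$ and $\|y-y'\|\le\delta r$.
\end{lemma}

\begin{proof}
Assume first that $n\ge4$ and put $G_1=\Omega\cap\{M(|DF|^p)\le\lambda^p\}$. By
\eqref{fubini}, for two thirds of all $v$ every slice satisfies
$\av_\sigma|Df|^p\le K\eta^{-n}\lambda^p$. Since $p>k$, the Morrey inequality on
$\sigma$ bounds the left side of \eqref{osc} by
$K\eta^{-n}\lambda\delta^{1-k/p}r$. It is enough to take for $\delta$ a high
power of $1/\lambda$.

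Now let $n=3$, so that the slices are segments. Put
$$
\Lambda_1=\frac{\lambda^2}{\eta^3},\qquad
\delta=\frac{\eta}{\lambda\Lambda_1},\qquad
\Lambda_2=\frac{\lambda}{\delta\eta}\ge\Lambda_1 .
$$
On almost every line $\ell$ parallel to an axis let $V_\ell$ be the
distribution function of $\nu_\ell$. Let $B$ be the set of those $u\in\er^3$ for
which one of the three lines through $u$ satisfies $M\nu_\ell(u)>\Lambda_1$,
with the one-dimensional maximal function. Let $B_j$ be the set of those
$u\notin B$ for which one of these lines satisfies
$\beta_{V_\ell}(u,4\cdot2^{-j})>1/\Lambda_2$. We apply the maximal inequality
and Lemma \ref{l:beta} on each line and integrate over the lines. This gives
$$
|B|\le K/\Lambda_1,\qquad\sum_j|B_j|\le\lambda^C .
$$
By the first estimate, $M\chi_B\le\eta^3/\lambda$ outside a set of measure
$K/\lambda$. By the second,
$\int\sum_j\av_{Q(x,2^{-j})}\chi_{B_j}\,dx\le\lambda^C$. So, outside a set of
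measure $1/\lambda$ and with a larger $C$, there are at most $\lambda^C$
indices $j$ with $\av_{Q(x,2^{-j})}\chi_{B_j}>\eta^3/\lambda$. We obtain $G_1$
by removing these two exceptional sets and $\{M|DF|>\lambda\}$ from $\Omega$.

Let $x\in G_1$ and let $r=2^{-j}$ be a dyadic radius, where $j$ is not one of
these indices. By \eqref{fubini}, for two thirds of all $v$ every slice
$\sigma\subset\ell$ satisfies $\av_\sigma\chi_{B\cup B_j}\le K/\lambda<1$, and
thus contains a point $u\notin B\cup B_j$. We identify $\ell$ with $\er$. Then
$\sigma\subset[u-2r,u+2r]$, and by \eqref{slope} there is an affine function $a$
with
$$
\int_{u-4r}^{u+4r}|V_\ell-a|\le Kr^2/\Lambda_2,\qquad|a'|\le K\Lambda_1 .
$$
As $f$ is continuous and $V_\ell$ is monotone, the oscillation of $f$ on an
interval $J\subset\sigma$ of length $\delta r$ is at most
$$
\av_{J+\delta r}V_\ell-\av_{J-\delta r}V_\ell
\le K\Bigl(\Lambda_1\delta+\frac1{\Lambda_2\delta}\Bigr)r
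\le\frac{K\eta r}{\lambda}.
$$
This implies \eqref{osc}.
\end{proof}

\begin{definition}
A cube $Q=Q(x,r)\subset\Omega$ is \emph{flat} if there are an affine mapping
$A$ and $v\in[0,\eta r)^n$ such that
$$
\av_Q|f-A|\le\eta r\qquad\text{and}\qquad
|f-A|\le\eta r\ \text{ on }(S_v\cap Q)\cup\{x\}.
$$
\end{definition}

\begin{prop}\label{p:flat}
There is $G\subset\Omega$ with $|\Omega\setminus G|\le K/\lambda$ such that for
each $x\in G$ we have $M|DF|(x)\le\lambda$, and $Q(x,r)$ is flat for all but
$\lambda^C$ dyadic radii $r$.
\end{prop}

\begin{proof}
Take $\delta$ and $G_1$ from Lemma \ref{l:osc} and put
$\ep=\delta^n\eta^{n+1}/\lambda$. We use Lemma \ref{l:beta} for $w=F$ and
$\Lambda=1/\ep$. By the Chebyshev inequality there is $G\subset G_1$ with
$|G_1\setminus G|\le1/\lambda$ such that for $x\in G$ we have
$\beta_F(x,r)\le\ep$ for all but $\lambda^C$ dyadic radii. Consider such a
radius which is not exceptional in Lemma \ref{l:osc}, and let $A$ realize
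$\beta_F(x,r)$. Then $|DA|\le K\lambda$ by \eqref{slope}.

By \eqref{fubini} we can choose $v$ so that \eqref{osc} holds and
$\av_\sigma|f-A|\le K\eta^{-n}\ep r$ for all slices. For each $y\in\sigma$ there
is then $y'\in\sigma$ with $\|y-y'\|\le\delta r$ and
$|f(y')-A(y')|\le K\delta^{-k}\eta^{-n}\ep r\le K\eta r/\lambda$. Hence
$$
|f(y)-A(y)|\le\eta r/3+K\eta r/\lambda+K\lambda\delta r\le\eta r .
$$
Finally, summing the Poincar\'e inequality over the cubes $Q(x,2^{-i}\delta r)$
we get
$$
|f(x)-A(x)|\le|f(x)-\av_{Q(x,\delta r)}f|+\av_{Q(x,\delta r)}|f-A|
\le K\lambda\delta r+\delta^{-n}\ep r\le\eta r .
$$
\end{proof}

\section{From flatness to separation}\label{s:sep}

Let $Z$ be the set of points of $\Omega$ at which $f$ is approximately
differentiable and $|J_f|\ge1/\lambda$. Let $Z_0$ consist of those $x\in Z$ for
which $|Z\cap Q(x,r)|<|Q(x,r)|/\lambda$ for some $r\le1$. By the Besicovitch
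theorem, $Z_0$ is covered by such cubes with bounded overlap, so that
$|Z_0|\le K/\lambda$. With $G$ from Proposition \ref{p:flat} we put
$$
E=\{x\in(G\cap Z)\setminus Z_0\colon\dist(x,\partial\Omega)\ge1/\lambda\}.
$$
Then
\begin{equation}\label{ZE}
|Z\setminus E|\le K/\lambda .
\end{equation}
We will show that the centers of disjoint flat cubes of equal size have well
separated images if they belong to $E$. First we check that the approximating
affine mappings do not degenerate.

\begin{lemma}\label{l:nondeg}
Let $x\in E$, $r\le1$, and let $Q=Q(x,r)$ be flat with affine mapping $A$. Then
$|DA|\le K\lambda$ and the least singular value $s$ of $DA$ satisfies
$s\ge\lambda^{-n-2}$.
\end{lemma}

\begin{proof}
The first claim is \eqref{slope}. Since $x\notin Z_0$, the set
$Z'=\{y\in Z\cap Q\colon|f(y)-A(y)|\le2\lambda\eta r\}$ has measure at least
$|Q|/(2\lambda)$. By \eqref{area}, $|f(Z')|\ge|Q|/(2\lambda^2)$. On the other
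hand, $f(Z')$ lies in the $2\lambda\eta r$-neighborhood of $A(Q)$, and hence in
a box with $n-1$ edges $K\lambda r$ and one edge $K(s+\lambda\eta)r$. Thus
$s+\lambda\eta\ge\lambda^{-n-1}/K$. As $\lambda\eta=\lambda^{-n-3}$ and
$\lambda$ is large, the second claim follows.
\end{proof}

\begin{prop}\label{p:sep}
Let $x,x'\in E$, $r\le1$, and let $Q(x,r)$, $Q(x',r)$ be disjoint flat cubes.
Then
$$
|f(x)-f(x')|>\rho:=\tfrac18\lambda^{-n-2}r .
$$
\end{prop}

\begin{proof}
Suppose not. Let $A,S_v$ and $A',S_{v'}$ belong to the two cubes. By Lemma
\ref{l:nondeg} we have $A(Q(x,r/2))\supset B(A(x),4\rho)$, and similarly for
$A'$. Both $A(x)$ and $A'(x')$ are within $\rho+\eta r\le2\rho$ of $f(x)$, so
$$
B(f(x),\rho)\subset A(Q(x,r/2))\cap A'(Q(x',r/2)).
$$
Take $\alpha,\alpha'$ from Lemma \ref{l:link}. The mapping
$A^{-1}(f(x)+\rho\alpha)$ sends $\mathbb S^k$ into $Q(x,r/2)$. We approximate it
by a Lipschitz mapping and push it successively out of the open faces of the
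grid of dimension $n,n-1,\dots,k+1$, projecting radially from points outside
the image. This moves each point by at most $K\eta r$ and gives a continuous
$g\colon\mathbb S^k\to S_v\cap Q(x,r)$. By flatness,
$$
|f\circ g-f(x)-\rho\alpha|\le\eta r+K\lambda\eta r\le K\rho/\lambda\le c_0\rho .
$$
Since $l\le k$, we find in the same way
$g'\colon\mathbb S^l\to S_{v'}\cap Q(x',r)$ with
$|f\circ g'-f(x)-\rho\alpha'|\le c_0\rho$. Extend $g$ and $g'$ continuously to
the balls, with values in $Q(x,r)$ and $Q(x',r)$, respectively. By Lemma
\ref{l:link} the images of $f\circ g$ and $f\circ g'$ intersect. This
contradicts the injectivity of $f$.
\end{proof}

\section{From a slip to mixing}\label{s:slip}

In this section $n\ge3$, $d=n-1$, $1\le p<d$ and $0<t\le\frac1{24}$. Constants
$K$ depend only on $n$ and $p$. We are going to turn a box by the angle $\pi$
while most of the surrounding material stays in place. The two sides slip along
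a hypersurface, which would give a jump. To avoid the jump we first arrange that
the whole hypersurface comes from a single curve.

\subsection{Opening a point}
We write points of $\er^d$ as $z=(\xi,s)\in\er^{d-1}\times\er$.

\begin{lemma}\label{l:crack}
For $0<\ep\le\frac1{4d}$ there are volume preserving bi-Lipschitz
homeomorphisms $c_\ep$ of $\er^d$ which preserve the half-spaces
$\{\pm s\ge0\}$, are equal to the identity for $\|z\|\ge1$, and satisfy
\begin{equation}\label{Dc}
|Dc_\ep(z)|\le Kt^{-2}\|z\|^{-1}\qquad\text{for a.e. }z\text{ with }\|z\|\le1 .
\end{equation}
For $\|z\|\ge\ep$ the value $c_\ep(z)=c(z)=(c'(z),c_d(z))$ does not depend on
$\ep$, and
\begin{equation}\label{c}
|c_d(z)|\le K\|z\|^d\ \text{ for }0<\|z\|\le1,\qquad
\|c'(\xi,0)\|\ge1-t\ \text{ for }\xi\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
We map the boundary of $[-r,r]^d$ onto the boundary of a box
$[-a,a]^{d-1}\times[-b,b]$ of the same volume. Let $\chi(u)=2u-u^2$ for
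$0\le u\le1$ and $\chi(u)=1$ for $u\ge1$. For $0<r\le1$ put
$$
a_0(r)=1-t+\tfrac t2\bigl(r+r^{2/t-1}\bigr),\qquad
a=a_0(r)\chi(r/\ep),\qquad b=\frac{r^d}{a^{d-1}},\qquad
\kappa=\frac{ra'}{a}.
$$
We have $t/2\le a_0'\le1$, $0\le a_0''\le2/t$ and $a_0(1)=a_0'(1)=1$. It follows
that $a=b=\kappa=1$ at $r=1$, and
$$
b\le r\le a\le1,\qquad\frac{tr}2\le\kappa\le1+\frac1{2d},\qquad
|r\kappa'|\le\frac Kt .
$$
Define $\theta=\theta(r)>0$ by $\theta^{d-1}=1-\frac{d-1}d\kappa$. Then
$\frac1{2d}\le\theta^{d-1}<1$ and $rb'=d\,\theta^{d-1}b$. In particular, $a$ and
$b$ increase strictly from $0$ to $1$. For $w\in[-1,1]^{d-1}$ set
$$
P(w,r)=\begin{cases}
\bigl(aw/\theta,\ b\bigr),&\|w\|\le\theta,\\[4pt]
\Bigl(\dfrac{aw}{\|w\|},\ b\,\dfrac{1-\|w\|^{d-1}}{1-\theta^{d-1}}\Bigr),
&\|w\|\ge\theta .
\end{cases}
$$
Thus $P(\cdot,r)$ parametrizes the top and the sides of the upper half of the
box, and $P$ is a piecewise smooth homeomorphism onto
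$([-1,1]^{d-1}\times[0,1])\setminus\{0\}$. The absolute value of its Jacobian in
the two cases is
$$
\Bigl(\frac a\theta\Bigr)^{d-1}b'=d\,r^{d-1}\qquad\text{and}\qquad
\frac{(d-1)a^{d-2}a'b}{1-\theta^{d-1}}=d\,r^{d-1}.
$$
Let $P_0$ be given by the same formula with $a=b=r$ and $\kappa=1$. We put
$c_\ep=P\circ P_0^{-1}$ on the upper half of $[-1,1]^d$ and $c_\ep(0)=0$, and we
extend $c_\ep$ by reflection and by the identity. This is a volume preserving
homeomorphism.

For $(w,r)=P_0^{-1}(z)$ we have $r=\|z\|$ and $|Dw|\le K/r$. Since
$1-\theta^{d-1}=\frac{d-1}d\kappa$, differentiation gives
$$
|\partial_wP|+r|\partial_rP|\le K\Bigl(a+\frac b\kappa\Bigr)(1+|r\kappa'|).
$$
The right side is at most $Kt^{-2}$, which proves \eqref{Dc}. For fixed $\ep$ it
is $O(r)$ as $r\to0$. Hence $c_\ep$ is Lipschitz, and so is its inverse, because
the Jacobian is $1$. For $r\ge\ep$ we have $a=a_0\ge1-t$, and the remaining
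claims follow.
\end{proof}

\subsection{The slip}
We write points of $\rn$ as $x=(x_1,\xi,x_n)$ with $\xi\in\er^{n-2}$. In the
$(x_1,x_n)$-plane consider the rectangle
$\Pi=[-1+t,1-t]\times[-\frac12,\frac12]$. Parametrize $\partial\Pi$ by a
piecewise affine mapping $e\colon\er/\zet\to\partial\Pi$ with $\det(e,e')$
constant. Then $e(\ff+\frac12)=-e(\ff)$. We introduce coordinates $(z,\ff)$ by
$$
(x_1,x_n)=\sqrt I\,e(\ff),\qquad z=(\xi,s),\qquad s=\frac{I-1}{t}.
$$
The volume element is a constant multiple of $dz\,d\ff$. The set
$\Gamma=\{z=0\}$ is a closed polygon which crosses the hyperplane $\{x_n=0\}$
orthogonally at two points.

Let $\psi\colon\er^{n-2}\to[0,1]$ be a $1/t$-Lipschitz function with $\psi=1$
for $\|\xi\|\le1-2t$ and $\psi=0$ for $\|\xi\|\ge1-t$. For $z\ne0$ put
$$
u(z)=\begin{cases}\frac12\psi(c'(z)),&s\le0,\\0,&s\ge0.\end{cases}
$$
By \eqref{c} the two definitions agree for $s=0$, so $u$ is locally Lipschitz
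away from the origin. Let $u_\ep(z)=\zeta(\|z\|/\ep)u(z)$, where $\zeta$ is a
fixed Lipschitz function, equal to $0$ on $[0,\frac12]$ and to $1$ on
$[1,\infty)$. We define
$$
S_\ep\colon(z,\ff)\mapsto(c_\ep(z),\ff+u_\ep(z)),\qquad
S\colon(z,\ff)\mapsto(c(z),\ff+u(z)).
$$
For $I<1-t$ both mappings only add $\frac12\psi(\xi)$ to $\ff$, so they are
Lipschitz near $\{I=0\}$. For $I\ge1+t$ or $\|\xi\|\ge1$ they are the identity.
Hence $S_\ep\in\V$. Further, $S_\ep=S$ where $\|z\|\ge\ep$, and $S$ is a volume
preserving bijection of $Q_0$ up to null sets. We lose one factor $1/t$ in
passing from $c$ to $u$ and another one in passing from $s$ to $I$. Thus
\eqref{Dc} gives, a.e.\ in $Q_0$,
\begin{equation}\label{DS}
|DS_\ep(x)|+|DS(x)|\le\frac{Kt^{-4}}{\min(1,\|z\|)}
\le\frac{Kt^{-4}}{\dist(x,\Gamma)} .
\end{equation}

Put $\rho=\frac12-2t$. The \emph{children} of $Q_0$ are the $2^n$ disjoint cubes
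$Q(y^0,\rho)$ with $y^0\in\{-\frac12,\frac12\}^n$. The \emph{height} of a point
$y$ in a cube $Q(y^0,r)$ is the number $(y_n-y_n^0)/r\in[-1,1]$. With a
sufficiently large $K\ge1$ we put
$$
W(\tau)=\begin{cases}1,&t<|\tau|\le1,\\ Kt^{-4}|\tau|^{-1/d},&0<|\tau|\le t.\end{cases}
$$

\begin{lemma}\label{l:slip}
Let $Q$ be a child of $Q_0$. For a.e.\ $x\in S^{-1}(Q)$ the height $\tau$ of
$S(x)$ in $Q$ satisfies
$$
|x_n|>t,\qquad\operatorname{sgn}x_n=\operatorname{sgn}\tau,\qquad
|DS(x)|\le W(\tau).
$$
\end{lemma}

\begin{proof}
Let $y=S(x)\in Q$. All coordinates of $y$ have absolute values in $[2t,1-2t]$.
We have $I(y)=\max\{y_1^2/(1-t)^2,4y_n^2\}$, and the first entry is less than
$1-t$. Hence $I(y)>1$ if and only if $|y_n|>\frac12$. The mapping $c$ preserves
the sign of $s$, and $\psi(c'(z))=1$. Therefore $\ff(x)=\ff(y)$ if
$|y_n|>\frac12$, and $\ff(x)=\ff(y)-\frac12$ if $|y_n|<\frac12$. Accordingly,
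$$
x_n=\pm\sqrt{I(x)/I(y)}\;y_n .
$$
This proves the claim about signs, both for the upper and for the lower
children. Either $I(x)=I(y)$, or both numbers lie in $[1-t,1+t]$. So the square
root exceeds $\frac12$ and $|x_n|>t$.

If $|I(y)-1|>t$ and $y$ is an interior point of $Q$, then near $x$ the mapping
$S$ is either the identity or $(x_1,\xi,x_n)\mapsto(-x_1,\xi,-x_n)$, and
$|DS(x)|=1$. If $|I(y)-1|\le t$, then $I(y)=4y_n^2$ and
$$
|\tau|=\frac{\bigl||y_n|-\frac12\bigr|}{\rho}\le|I(y)-1|=t\,|c_d(z)| .
$$
Thus $|\tau|\le t$, and $|\tau|\le K\|z\|^d$ by \eqref{c}. Now we apply
\eqref{DS}.
\end{proof}

The inequality $|x_n|>t$ is essential. It says that no material from the middle
layer of $Q_0$, where the preceding slip will have left a large gradient, is
carried into a child.

\subsection{Iteration}
Children of an arbitrary cube are defined by translation and scaling. Let
$\mathcal Q_0=\{Q_0\}$ and let $\mathcal Q_k$ consist of the children of the
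cubes from $\mathcal Q_{k-1}$. Let $S^k$ and $S^k_\ep$ act as scaled copies of
$S$ and $S_\ep$ on each cube from $\mathcal Q_{k-1}$, and as the identity
elsewhere. We put $F_0=\operatorname{id}$ and $F_k=S^k\circ F_{k-1}$. These are
volume preserving bijections up to null sets.

\begin{prop}\label{p:iter}
For each $k\ge0$ we have $F_k\in\V_p$ and
$\int_{Q_0}|DF_k|^p\le2^n+Kkt^{-8p}$. If $Q\in\mathcal Q_k$, then for a.e.\
$x\in F_k^{-1}(Q)$ the height $\tau$ of $F_k(x)$ in $Q$ satisfies
\begin{equation}\label{ind}
\operatorname{sgn}x_n=\operatorname{sgn}\tau,\qquad|DF_k(x)|\le W(\tau).
\end{equation}
\end{prop}

\begin{proof}
This is clear for $k=0$. Assume that it holds for $k-1$. By Lemma
\ref{l:closure}(a), $S^k_\ep\circ F_{k-1}\in\V_p$ and its derivative is given by
the chain rule. As $\ep\to0$, these mappings converge to $F_k$ a.e., and their
derivatives converge to $(DS^k\circ F_{k-1})\,DF_{k-1}$ a.e. Outside the
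preimages of the cubes from $\mathcal Q_{k-1}$ the derivatives are equal to
$DF_{k-1}$. On the preimage of $Q'\in\mathcal Q_{k-1}$, the estimates
\eqref{DS} and \eqref{ind} give a majorant which does not depend on $\ep$. Since
$F_{k-1}$ preserves volume, the integral of its $p$-th power is at most
$$
Kt^{-8p}\,|Q'|\int_{Q_0}|y_n|^{-p/d}\dist(y,\Gamma)^{-p}\,dy .
$$
The last integral is finite because $p<d$. Indeed, $\dist(\cdot,\Gamma)^{-p}$ is
integrable over $Q_0$, its integrals over the sections $\{y_n=\tau\}$ with
$|\tau|\le\frac14$ are bounded, and $|\tau|^{-p/d}$ is integrable. By dominated
convergence $F_k\in\V_p$, and
$\int|DF_k|^p\le\int|DF_{k-1}|^p+Kt^{-8p}$.

Let $Q$ be a child of $Q'$ and $F_k(x)\in Q$. Then $F_{k-1}(x)\in Q'$. By Lemma
\ref{l:slip}, its height $\tau'$ in $Q'$ has the same sign as $\tau$, and
$|\tau'|>t$. Hence $|DF_{k-1}(x)|\le W(\tau')=1$, and \eqref{ind} follows from
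the same lemma.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Estimates of the inverse}

\begin{proof}[Proof of Theorem \ref{t:lusin}]
Take the set $E$ from Section \ref{s:sep} and distinct points $x,x'\in E$. For
$$
r\le r_0:=\frac{\min\{|x-x'|,1/\lambda\}}{4\sqrt n}
$$
the cubes $Q(x,r)$ and $Q(x',r)$ are disjoint and lie in $\Omega$. By
Proposition \ref{p:flat}, they are both flat for all but $2\lambda^C$ of the
radii $2^{-j}\le r_0$. So they are both flat for some $r\le r_0$ with
$r\ge2^{-2\lambda^C-1}r_0$. Proposition \ref{p:sep} gives
$$
|f(x)-f(x')|\ge\lambda^{-n-2}\,2^{-2\lambda^C-4}\,r_0
\ge\exp(-\lambda^{C+1})\,|x-x'| .
$$
To remove the constant $K$ from \eqref{ZE}, we use all this with $\lambda^2$ in
place of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
Let $E$ be as in Theorem \ref{t:lusin}. By \eqref{area} and the H\"older
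inequality, $|f(\Omega)|\le K$ and
$$
|f(\Omega\setminus E)|=\int_{\Omega\setminus E}|J_f|
\le|\Omega|/\lambda+L\lambda^{-(1-1/q)} .
$$
We use \eqref{lusin} if both $y$ and $y+h$ belong to $f(E)$, and the bound
$\diam\Omega$ otherwise. This gives
$$
\omega_f(h)\le K|h|\exp(\lambda^C)+K\lambda^{-(1-1/q)} .
$$
For small $|h|$ we choose $\lambda^C=\frac12\log\frac1{|h|}$ and obtain
\eqref{log} with $\gamma=(1-1/q)/C$. For the remaining $h$ it is enough to note
that $\omega_f\le K$.
\end{proof}

\subsection{Incompressible examples}

\begin{proof}[Proof of Theorem \ref{t:ex}]
(a) We use Proposition \ref{p:iter} with $t=1/(8nm)$ and $k=m$. Then
$\|DF_m\|_{L^p}\le Km^9$. The cubes from $\mathcal Q_m$ occupy the portion
$(1-4t)^{nm}\ge\frac12$ of $Q_0$, so the union $U$ of their lower halves
satisfies $|U|\ge|Q_0|/4$. The vector $h=(0,\dots,0,\rho^m)$ moves each lower
half onto the corresponding upper half, and $|h|\le2^{-m}$. Let $g$ be the last
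coordinate of $F_m^{-1}$. By \eqref{ind} we have $g<0$ a.e.\ on $U$ and $g>0$
a.e.\ on $U+h$. Therefore
$$
\int_U|g(y+h)-g(y)|\,dy\ge\int_{F_m^{-1}(U)}|x_n|\,dx
\ge\int_{Q_0\cap\{|x_n|\le1/4\}}|x_n|\,dx=2^{n-5}\ge\tfrac14 .
$$
By Lemma \ref{l:closure}(b), any $f\in\V$ which is close enough to $F_m$ in
$W^{1,p}$ has the required properties.

(b) Let $1\le p_j\nearrow n-1$. Choose integers $m_j\ge2^j$ so large that (a)
gives $f_j$ and $h_j$ with $\|Df_j\|_{L^{p_j}}\le m_j^{10}$,
$|h_j|\le2^{-m_j}$ and $\omega_{f_j}(h_j)\ge\frac18$. Put $r_j=m_j^{-10}$ and
take disjoint cubes $R_j=Q(x_j,r_j)\subset Q_0$ with $x_j\to0$. Let $f$ be a
scaled copy of $f_j$ on $R_j$ and the identity elsewhere. This is a volume
preserving homeomorphism. Since $|Df|\ge1$ a.e., for $p\le p_j$ we have
$$
\int_{R_j}|Df|^p\le r_j^n\,m_j^{10p_j}\le m_j^{-10}.
$$
Hence $f-\operatorname{id}$ is the sum of a series which converges in $W^{1,p}$
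for each $p<n-1$. Finally,
$$
\omega_f(r_jh_j)\ge\tfrac18r_j^{n+1}=\tfrac18m_j^{-10(n+1)}
\qquad\text{and}\qquad m_j\le\log_2\frac1{|r_jh_j|}.
$$
\end{proof}

\subsection{Small exponents}
For $p<\half$ two pieces of material can pass through each other without
linking. The same threshold appears in the examples of \cite{CHT} on the sign of
the Jacobian.

\begin{proof}[Proof of Theorem \ref{t:low}]
{\sc Step 1:} Put $k=\half$ and consider the barycentric subdivision of the unit
grid in $\er^{n-1}$. Let $\tau$ be affine on its simplices, equal to $0$ at the
barycenters of the faces of dimension less than $k$, and equal to $1$ at the
other vertices. In each top-dimensional simplex a point has the form
$(1-\tau)a+\tau b$, where $a$ lies in a face of dimension $k-1$ and $b$ in the
opposite face, of dimension $n-1-k\ge k-1$. Thus the sets $\{\tau\le s\}$ and
$\{\tau\ge1-s\}$ occupy a portion at most $Ks^k$ of each grid cube. We scale the
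grid and $\tau$ to the mesh $\delta=1/j$, $j\ge2$. For an increasing piecewise
affine homeomorphism $g$ of $[0,1]$ let $T_g$ be the bi-Lipschitz homeomorphism
of $\er^{n-1}$ which keeps $a,b$ and replaces $\tau$ by $g(\tau)$.

Let $\ep>0$ be small. Let $g_0$ take the values $0,\frac14,\frac13,1$ at
$0,\frac14,1-\ep,1$ and be affine in between, and let $g_1(s)=1-g_0(1-s)$. Then
$$
|DT_{g_0}|\le\frac K{\max\{1-\tau,\ep\}},\qquad
|DT_{g_1}|\le\frac K{\max\{\tau,\ep\}} .
$$
For $x=(x',x_n)$ put $\Phi(x)=(T_g(x'),x_n)$, where $g=g_0$ for $x_n\le2$,
$g=g_1$ for $x_n\ge3$, and $g$ depends affinely on $x_n\in[2,3]$. Let $u$ be a
Lipschitz function with $u=0$ on $[0,\frac13]$ and $u=1$ on $[\frac23,1]$, and
let $H(y)=(y',y_n-4u(\tau(y')))$. For $x_n\le2$ the last coordinate of
$H\circ\Phi$ differs from $x_n$ only where $\tau>1-\ep$, and symmetrically for
$x_n\ge3$. Since $p<k$, for each $x_n\notin[2,3]$ the mean value of
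$|D(H\circ\Phi)|^p$ over a grid cube is at most
$K+K(\delta\ep)^{-p}\ep^k$. We fix $\ep$ so small that this is at most $2K$.
Note also that $|\partial_n(H\circ\Phi)|\le K$ a.e.\ in $\rn$.

{\sc Step 2:} Let $g_2$ take the values $0,\frac12-\ep',\frac12+\ep',1$ at
$0,\frac14,\frac34,1$ and be affine in between. Let $\zeta\colon\er\to\er$ be
continuous, equal to the identity on $[0,1]$ and of slope $\ep'$ elsewhere. The
mapping $R(y)=(T_{g_2}(y'),\zeta(y_n))$ is $K$-Lipschitz, and $|J_R(y)|\le K\ep'$
if $\frac14<\tau(y')<\frac34$ or $y_n\notin[0,1]$. If $x_n\notin[2,3]$, then
for a.e.\ such $x$ either $H(\Phi(x))$ lies in this set or $H\circ\Phi$ is a
translation near $x$. So for small $\ep'<\frac16$ the mapping
$F=R\circ H\circ\Phi$ satisfies $|J_F|\le K$ for $x_n\notin[2,3]$, as well as
the gradient bounds from Step 1.

{\sc Step 3:} It remains to deal with the layer $2\le x_n\le3$. Choose
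$x^*\in(0,1)^{n-1}$ with $\tau(x^*)=\frac12$ and put
$$
f_j(x)=F\bigl(x^*+\mu(x_n)(x'-x^*),\,x_n\bigr),\qquad x\in\Omega,
$$
where $\mu=1$ on $[0,1]\cup[4,5]$, $\mu=\mu_0>0$ on $[2,3]$, and $\mu$ is affine
on the two remaining intervals. For small $\mu_0$ we have $|Df_j|\le K$ in the
layer. For the other $x_n$, the mean value of $|DF(\cdot,x_n)|^p$ over any cube
containing $x^*$ is at most $K$. Indeed, a cube with edge less than $\delta/K$
lies in $\{\frac14<\tau<\frac34\}$, where $|DF|\le K$, and a larger cube is
covered by grid cubes of comparable total measure. Hence
$\|f_j\|_{W^{1,p}}+\|J_{f_j}\|_{L^\infty}\le K$.

On $U_0=(0,1)^n\cap\{\tau<\frac13\}$ the last coordinate of $f_j^{-1}(y)$ is
$y_n$, and on $U_1=(0,1)^n\cap\{\tau>\frac23\}$ it is $y_n+4$. Each of the sets
$\{\tau<\frac13\}$ and $\{\tau>\frac23\}$ occupies a fixed portion of every grid
cube. Averaging over $h\in[0,\delta]^{n-1}\times\{0\}$, we find $h_j$ in this
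set with $|U_0\cap(U_1-h_j)|\ge1/K$. Then $\omega_{f_j}(h_j)\ge4/K$.
\end{proof}

\subsection{Limits of homeomorphisms}

\begin{proof}[Proof of Theorem \ref{t:limit}]
The Jacobians are equiintegrable. By Theorem \ref{t:lusin} and \eqref{area},
for each $\ep>0$ the mappings $g_j=f_j^{-1}$ are Lipschitz with a common
constant outside sets of measure less than $\ep$. By Lipschitz extension and
the Arzel\`a--Ascoli theorem, the bounded sequence $(g_j)$ is precompact in
$L^1(\Omega')$. Consider a subsequence with $g_j\to g$ in $L^1$ and
$|J_{f_j}|\rightharpoonup J$ in $L^1$, and take Borel representatives of $f$
and $g$. By \eqref{area} we have $|g^{-1}(E)|=\int_EJ$ for Borel sets
$E\subset\overline\Omega$. Since $\Psi(0)=\infty$, we also have $J>0$ a.e.

For a continuous $T\colon\overline\Omega\to\rn$ we pass to the limit in
$$
\int_{\Omega'}\min\{1,|T(g_j(y))-y|\}\,dy
=\int_\Omega\min\{1,|T-f_j|\}\,|J_{f_j}|\,dx,
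$$
and then we let $T\to f$ a.e. This shows that $f(g(y))=y$ for a.e.\
$y\in\Omega'$. Put $D=\{x\in\Omega\colon f(x)\in\Omega',\ g(f(x))=x\}$. Then
$g(y)\in D$ for a.e.\ $y$, so $\int_{\Omega\setminus D}J=0$ and $D$ has full
measure. Thus $f$ is injective outside a null set and $g$ is its inverse. If a
Borel set $E\subset D$ consists of points of approximate differentiability of
$f$, then
$$
\int_EJ=|g^{-1}(E)|=|f(E)|=\int_E|J_f|,
$$
whence $J=|J_f|$ a.e. The limits are determined by $f$, so the whole sequences
converge.
\end{proof}

\end{document}
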